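\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{sublemma}{Lemma}[subsection]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbf Z}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\sB}{\mathcal B}
\newcommand{\sX}{\mathcal X}
\newcommand{\DH}{\mathsf D^{\bH}}
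\newcommand{\DR}{\mathsf D^{\bR}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\title{Hodge structures on abelian varieties and perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14C30, 14K20; Secondary 20G30, 05C17}

\begin{document}

\begin{abstract}
We determine all complex abelian varieties $A$ such that every effective Tate twist of a Hodge structure in the cohomology of $A$ occurs in the cohomology of an abelian variety. The answer consists of three conditions on the Hodge group; one of them requires a graph formed from its real factors to be perfect. The property passes from $A$ to all powers of $A$. It holds whenever $\dim A\le 5$, and it fails for some simple abelian variety in each dimension $\geq 6$.
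\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a nonzero rational Hodge structure of weight $w$. One calls $M$ \emph{effective} when $M^{p,q}=0$ for $p<0$. The \emph{Tate twist} $M(r)$ has weight $w-2r$ and components $M(r)^{p,q}=M^{p+r,q+r}$. The smallest weight of an effective twist of $M$ is the \emph{level}
\[
\ell(M):=\max\{p-q\mid M^{p,q}\neq0\}.
\]

If $M$ lies in the cohomology of a smooth projective variety, Grothendieck's general Hodge conjecture \cite{Gro} predicts that its twist of weight $\ell(M)$ does so too. Following Abdulali, we say that an abelian variety $A$ is \emph{dominated by abelian varieties}, or simply \emph{dominated}, if for each irreducible Hodge structure $M$ in the cohomology of $A$ this twist occurs in the cohomology of an abelian variety. For such an $A$, the general Hodge conjecture follows from the usual Hodge conjecture for abelian varieties (\cite{Gro}, \cite[Proposition 2.1]{A97}).

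Domination has been established for several classes. These include abelian varieties of CM-type (Hazama \cite{Haz}, Abdulali \cite{A05}); those of PEL-type with semisimple Hodge group and no factor of type III (\cite{A97}, as corrected in \cite{A12}); those of PEL-type whose derived Hodge group is a product of groups $SU(p+1,p)$ \cite{A12}; and those whose derived Hodge group is a product of copies of $SU(p,1)$ \cite{Asu}. See also the survey \cite{A16}. In the other direction, the main theorem of \cite{A02} (Theorem 5.5 there) says that a general member of a PEL-family of type III is not dominated if its skewhermitian form has rank greater than $4$ and square discriminant. These counterexamples begin in dimension $12$, and we know of no others in the literature.

In this paper we decide the question for every abelian variety. Let $G$ be the Hodge group of $A$, let $I$ be the set of simple factors of $G^{\rm ad}_{\bR}$, and let $C\subset I$ be the set of noncompact ones. The group $\Aut(\bC)$ acts on $I$. Form a graph with vertex set $I$ by joining two factors when some conjugate $\sigma C$ contains both. Our main result (Theorem \ref{main}) is that \emph{$A$ is dominated if and only if the following three conditions hold.}
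\begin{enumerate}
\item[(a)] In each $\bQ$-simple factor of type $\mathsf A$, the noncompact real factors $\mathfrak{su}(p,q)$ either all have $\min(p,q)=1$ or all have $|p-q|\le1$.
\item[(b)] For each real factor of type $\DH$, the Galois orbit of the conjugacy class of the Hodge cocharacter is stable under the diagram automorphism of that factor alone.
\item[(c)] The graph is perfect, and each of its cliques lies in some $\sigma C$.
\end{enumerate}
The terms are made precise in \S\ref{sec:groups}. The theorem also gives a dichotomy. If $A$ is dominated, so are all its powers. If it is not, the powers of $A$ carry Hodge structures $M$ for which the least degree in which a twist of $M$ occurs on an abelian variety exceeds $\ell(M)$ by an arbitrarily large amount.

The counterexamples of \cite{A02} violate (b). Conditions (a) and (c) are obstructions of a different kind, and each of them already appears in dimension $6$. This is the least possible dimension (Corollary \ref{dimension}). For type III we obtain an exact criterion in terms of the discriminant (Corollary \ref{typeIII}). It shows that two of the positive statements in \cite{A02} need an additional hypothesis when the center of the endomorphism algebra is larger than $\bQ$ (Remark \ref{correction}).

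The proof rests on a criterion for a twist of a single Hodge structure to occur in a prescribed degree on some abelian variety (Theorem \ref{criterion}). We use Satake's classification of symplectic representations \cite{Sat65,Sat67}, and the stable sets of real places which Addington \cite{Add} introduced in that classification (see also \cite{A20}). Adjusting a representation by characters of a CM torus is a device of Deligne \cite[2.3.10]{Del79}; twisting by Hodge structures of CM-type was applied to domination in \cite{A12,Asu}. The combinatorial input is the work of Lov\'asz \cite{Lov1,Lov2}. When $A$ is not dominated, we do not decide whether the missing twists occur on some other smooth projective variety.

\medskip
\noindent\emph{Notation and conventions.}
Abelian varieties are defined over $\bC$, and $G(A)$ is the Hodge group of $A$. We put $\Gamma:=\Aut(\bC)$ and write $c\in\Gamma$ for complex conjugation. The irreducible representation with highest weight $\lambda$ is $V(\lambda)$, and $\lambda^*$ is the highest weight of its dual. Fundamental weights $\varpi_j$ are numbered as in Bourbaki. A \emph{constituent} of a representation is an irreducible summand. We often use the fact that $V(\lambda+\mu)$ is a constituent of $V(\lambda)\otimes V(\mu)$. The indicator function of a set $K$ is $\one_K$.

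\section{Abelian varieties and Hodge groups}\label{sec:groups}

\subsection{Hodge groups}\label{sec:hodge}
For a Hodge structure $M$, let $H_M$ be the operator on $M_\bC$ which multiplies $M^{p,q}$ by $p-q$. A nonzero $\bQ$-linear map $M\to M'$ commutes with these operators exactly when it is a morphism from a Tate twist of $M$ to $M'$. If $M$ is irreducible and lies in the cohomology of an abelian variety, put
\[
d(M):=\min\{n\mid \text{a Tate twist of $M$ occurs in $H^n(B,\bQ)$ for some abelian variety $B$}\}.
\]
Then $d(M)\ge\ell(M)$, and $A$ is dominated if and only if $d(M)=\ell(M)$ for every irreducible $M\subset H^*(A,\bQ)$.

From now on we fix an abelian variety $A$ of dimension $g$. Put $V:=H^1(A,\bC)$ and $G:=G(A)$, and let $H$ be the operator just defined for $H^1(A,\bQ)$. We recall the standard facts about $G$ (\cite[\S3]{Del82}, \cite[\S1.1]{Del79}). It is connected and reductive, and it acts faithfully on $V$, preserving a symplectic form. Write $\fg:=\Lie G=\fz\oplus\fs$, with $\fz$ the center and $\fs$ semisimple. Then $H\in\fg_\bC$, $\overline H=-H$, and $\Ad\exp(\pi iH/2)$ is a Cartan involution of $G_\bR$. The Hodge substructures of $H^j(A^r,\bQ)$ are its $G$-submodules, and every irreducible representation of $G_\bC$ occurs in the cohomology of a power of $A$.

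Let $\fs_\bC=\bigoplus_{v\in I}\fg_v$ be the decomposition into simple ideals. Each $\fg_v$ is defined over $\bR$, and its real form is noncompact if and only if the component $H_v$ is nonzero. Let $C$ be the set of these $v$. The orbits of $\Gamma$ on $I$ correspond to the $\bQ$-simple factors of $\fs$, and each orbit meets $C$.

Choose Cartan and Borel subalgebras $\fh\subset\fb\subset\fg_\bC$. We decompose a weight as $\lambda=\lambda^z+\lambda^s$, with $\lambda^s=\sum_v\lambda_v$, and we decompose elements of $\fh$ in the same way. The \emph{support} of either is the set of $v$ at which its component is nonzero. The group $\Gamma$ acts on weights and cocharacters by the $\star$-action \cite{Tits}; thus the conjugate of $V(\lambda)$ by $\sigma$ is $V(\sigma\lambda)$. Let $x_1\in\fh$ be the dominant conjugate of $H$. Then $\sigma x_1$ is the dominant conjugate of $\sigma(H)$, and has support $\sigma C$. We put
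\[
\Sigma:=\{\sigma x_1\mid\sigma\in\Gamma\}.
\]
Each $x\in\Sigma$ acts on $V$ with eigenvalues $1$ and $-1$, both of multiplicity $g$.

Since $G_\bR$ is an inner form of a compact group, $c\lambda=\lambda^*$. Hence
\begin{equation}\label{conj}
\la\lambda,cx\ra=\la\lambda^*,x\ra .
\end{equation}
It also follows that the action of $c$ commutes with that of $\Gamma$. The $\star$-action therefore factors through $\Gal(L/\bQ)$ for a CM-field $L\subset\bC$ which is Galois over $\bQ$.

A dominant weight $\lambda$ of $G_\bC$ determines, up to Tate twist, an irreducible Hodge structure $M$ with $V(\lambda)\subset M_\bC$. If $V(\lambda)$ occurs in $H^*(A,\bC)$, then $M$ may be taken in $H^*(A,\bQ)$. We write $\ell(\lambda):=\ell(M)$ and $d(\lambda):=d(M)$. The constituents of $M_\bC$ are the $V(\sigma\lambda)$, so
\begin{equation}\label{level}
\ell(\lambda)=\max_{x\in\Sigma}\la\lambda,x\ra .
\end{equation}

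\subsection{A graph}\label{sec:graph}
Let $\sX$ be the graph on $I$ in which distinct vertices are adjacent when they lie in a common $\sigma C$. A subset of $I$ is a \emph{clique} if any two of its vertices are adjacent, and is \emph{stable} if no two are; the empty set is stable. We write $\alpha(K)$ for the largest size of a stable subset of $K$. A graph is \emph{perfect} if the chromatic number of every induced subgraph equals the largest size of a clique in that subgraph. We need two theorems of Lov\'asz.
\begin{enumerate}
\item[(L1)] Replacing each vertex $v$ of a perfect graph by a clique of $k_v\geq0$ copies of $v$ gives a perfect graph \cite{Lov1}.
\item[(L2)] A graph is perfect if, in every induced subgraph $K$, the largest size of a clique multiplied by $\alpha(K)$ is at least $|K|$ \cite{Lov2}.
\end{enumerate}

For a function $k:I\to\bZ_{\ge0}$ put
\[
\|k\|:=\max_{\sigma\in\Gamma}\sum_{v\in\sigma C}k_v .
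\]
An \emph{$n$-coloring} of $k$ is an expression $k=\one_{T_1}+\dots+\one_{T_n}$ with every $T_i$ stable. If there is one, then $n\ge\|k\|$, and every $k'\le k$ has an $n$-coloring too. We call $k$ \emph{colorable} if it has a $\|k\|$-coloring. A subset $X\subset I$ is \emph{good} if it induces a perfect graph and every clique in $X$ lies in some $\sigma C$. Subsets of good sets are good.

\begin{sublemma}\label{good}
If $X$ is good, every $k$ supported on $X$ is colorable. If $X$ is not good, there is a subset $K\subset X$ with $|K|>\alpha(K)\,\|\one_K\|$, and then $t\,\one_K$ is not colorable for any $t\geq1$.
\end{sublemma}

\begin{proof}
In the first case $\|k\|$ is the largest weight of a clique in $X$, and (L1) applies. Suppose that $X$ is not good. If a clique $K\subset X$ lies in no $\sigma C$, then $\alpha(K)=1$ and $\|\one_K\|<|K|$. If there is no such clique, then $X$ is not perfect, $\|\one_K\|$ is the largest size of a clique in $K$ for every $K\subset X$, and (L2) provides $K$. Finally, an $n$-coloring of $t\,\one_K$ has $n\geq t|K|/\alpha(K)$.
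\end{proof}

\subsection{Admissible weights}\label{sec:adm}
Let $x\in\Sigma$. The eigenvalues of $\ad x$ lie in $\{0,\pm2\}$, so each nonzero $x_v$ is twice the fundamental coweight of a special node of $\fg_v$. We call it the node of $x_v$, and let $N_v$ be the nonempty set of nodes obtained as $x$ runs through $\Sigma$. For a dominant integral weight $\omega$ of $\fs_\bC$, put
\[
e_x(\omega):=\tfrac12\la\omega+\omega^*,x\ra=\sum_v e_x(\omega_v).
\]
This is half the difference between the extreme eigenvalues of $x$ on $V(\omega)$. Thus $e_x(\omega_v)$ is a nonnegative integer, and is positive when $x_v$ and $\omega_v$ are both nonzero. If $V(\omega)\subset\bigotimes_i V(\omega_i)$, then $e_x(\omega)\le\sum_i e_x(\omega_i)$.

We call $\omega$ \emph{admissible} if $e_x(\omega)\le1$ for all $x\in\Sigma$. Equivalently, each $\omega_v$ is admissible and the support of $\omega$ is stable. The semisimple part of the highest weight of a constituent of $V$ is admissible. Since $V$ is faithful, every $\fg_v$ has a nonzero admissible weight.

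For the classical algebras, the values of $e_x$ on the fundamental weights of $\fg_v$ are as follows.
\[
\begin{array}{lll}
\fg_v&\text{node of }x_v&e_x(\varpi_j)\\ \hline
\mathfrak{sl}_r&q&\min(j,\,r-j,\,q,\,r-q)\\
\mathfrak{so}_{2m+1}&1&2\text{ for }j<m;\quad 1\text{ for }j=m\\
\mathfrak{sp}_{2m}&m&j\\
\mathfrak{so}_{2m},\ m\ge4&1&2\text{ for }j\le m-2;\quad 1\text{ for }j\geq m-1\\
\mathfrak{so}_{2m},\ m\geq5&m-1\text{ or }m&j\text{ for }j\le m-2;\quad \text{at least }2\text{ for }j\geq m-1
\end{array}
\]
The other nodes of $\mathfrak{so}_8$ are handled by triality, and for $E_6$ and $E_7$ all the values are at least $2$ (\cite{Sat65}, \cite[1.3.9]{Del79}). After renumbering the nodes of $\mathfrak{so}_8$ if necessary, each $v$ therefore has one of the following types. The type is constant on $\Gamma$-orbits.
\[
\begin{array}{llll}
\text{type}&\fg_v&N_v&\text{nonzero admissible weights}\\ \hline
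\mathsf A'&\mathfrak{sl}_r&\subset\{1,r-1\}&\varpi_1,\dots,\varpi_{r-1}\\
\mathsf A''&\mathfrak{sl}_r,\ r\ge4&\not\subset\{1,r-1\}&\varpi_1,\ \varpi_{r-1}\\
\mathsf B&\mathfrak{so}_{2m+1}&\{1\}&\varpi_m\\
\mathsf C&\mathfrak{sp}_{2m}&\{m\}&\varpi_1\\
\DR&\mathfrak{so}_{2m},\ m\geq4&\{1\}&\varpi_{m-1},\ \varpi_m\\
\DH&\mathfrak{so}_{2m},\ m\geq4&\subset\{m-1,m\},\text{ with equality if }m=4&\varpi_1
\end{array}
\]
For $v$ of type $\DH$, let $\tau_v$ be the involution of $\fh$ which exchanges the nodes $m-1$ and $m$ of $\fg_v$ and is the identity on $\fz_\bC$ and on the other factors. In the usual coordinates on $\fh\cap\fg_v$, a nonzero $x_v$ is $(1,\dots,1,\pm1)$, and $\tau_v$ changes the last sign.

\subsection{Blocks}\label{sec:blocks}
Since $V$ is symplectic, it is a direct sum of $G_\bC$-submodules, each of which either has the form $P\oplus P^*$ with $P$ irreducible, or is an irreducible symplectic module $P$. We fix such a decomposition, and call its summands \emph{double} and \emph{single blocks}, respectively. As an $\fs_\bC$-module, $P=\bigotimes_{v\in T}P_v$, where $P_v$ is irreducible with nonzero admissible highest weight. The stable set $T$ is the \emph{support} of the block. The supports of the blocks cover $I$.

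On a single block $\fz$ acts trivially, and each $P_v$ is self-dual. Every $x\in\Sigma$ acts nontrivially on $P$, so
\begin{equation}\label{transversal}
|T\cap\sigma C|=1\qquad\text{for all }\sigma\in\Gamma .
\end{equation}
Moreover, a nonzero $x_v$ acts on $P_v$ with eigenvalues $\pm1$ of equal multiplicity. In particular $\dim P_v$ is even.

\subsection{Three conditions}
In this notation the conditions of the introduction read as follows.
\begin{enumerate}
\item[(a)] If $v$ has type $\mathsf A''$ and $\fg_v=\mathfrak{sl}_r$, then $N_v\subset\{\lfloor r/2\rfloor,\lceil r/2\rceil\}$.
\item[(b)] If $v$ has type $\DH$, then $\tau_v\Sigma=\Sigma$.
\item[(c)] The set $I$ is good.
\end{enumerate}
For (a), note that $N_v$ is the union of the pairs $\{p,q\}$ such that $\mathfrak{su}(p,q)$ is a noncompact real factor in the orbit of $v$.

\section{Tate twists in a prescribed degree}

\begin{theorem}\label{criterion}
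Let $M$ be an irreducible Hodge structure in the cohomology of a power of $A$, and let $V(\lambda)$ be a constituent of $M_\bC$. Let $n\ge0$ have the same parity as the weight of $M$. A Tate twist of $M$ occurs in $H^n(B,\bQ)$ for some abelian variety $B$ if and only if there are admissible weights $\omega_1,\dots,\omega_n$, possibly zero, such that
\begin{enumerate}
\item[(i)] $V(\lambda^s)$ is a constituent of $V(\omega_1)\otimes\dots\otimes V(\omega_n)$;
\item[(ii)] $\la\lambda^z+\omega_1+\dots+\omega_n,\,x\ra\le n$ for all $x\in\Sigma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $B$ exists. The projection $G(A\times B)\to G$ is surjective, so we may write $\fg':=\Lie G(A\times B)=\fg\oplus\fg''$, where $\fg''$ is the kernel and acts trivially on $M$. Extend $\fh$ and $\fb$ to $\fg'_\bC$. The embedding of $M$ in $H^n(B,\bQ)\subset H^1(B,\bQ)^{\otimes n}$ is $\fg'$-linear. Hence $V(\lambda)\subset P_1\otimes\dots\otimes P_n$ for some constituents $P_i$ of $H^1(B,\bC)$. Let $\pi_i$ be the highest weight of $P_i$, and let $\omega_i$ be its component on $\fs_\bC$. Then (i) holds.

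Each $x\in\Sigma$ is the projection of an element $x'$ of the corresponding set for $A\times B$. This $x'$ is dominant, and its eigenvalues on $P_i$ lie in $\{\pm1\}$. Thus $e_x(\omega_i)\le1$. Furthermore, $\sum\pi_i-\lambda$ is a sum of positive roots of $\fg'_\bC$, and those which belong to $\fg_\bC$ add up to $\sum\omega_i-\lambda^s$. Therefore
\[
n\ \ge\ \sum_i\la\pi_i,x'\ra\ \ge\ \la\lambda,x\ra+\Big\la\sum_i\omega_i-\lambda^s,\,x\Big\ra ,
\]
which is (ii).

Conversely, suppose that the $\omega_i$ are given. Put $\Delta:=\Gal(L/\bQ)$, with $L$ as in \S\ref{sec:hodge}.

\emph{Step 1.} We construct functions $f_1,\dots,f_n:\Delta\to\bQ$ such that, for all $\sigma\in\Delta$ and $x=\sigma x_1$,
\begin{equation}\label{f}
\begin{gathered}
f_i(c\sigma)=-f_i(\sigma),\qquad \sum_i f_i(\sigma)=\la\lambda^z,x\ra,\\
\text{the eigenvalues of $x+f_i(\sigma)$ on $V(\omega_i)$ lie in $\{\pm1\}$.}
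\end{gathered}
\end{equation}
Let $Z_\sigma:=\{i\mid e_x(\omega_i)=0\}$; note that $Z_{c\sigma}=Z_\sigma$. For $i\notin Z_\sigma$ put $f_i(\sigma):=1-\la\omega_i,x\ra$. The eigenvalue condition then holds, and $f_i(c\sigma)=-f_i(\sigma)$ by \eqref{conj}. For $i\in Z_\sigma$ the element $x$ acts as zero on $V(\omega_i)$. We have to choose signs $f_i(\sigma)=\pm1$, for $i\in Z_\sigma$, whose sum is
\[
R(\sigma):=\la\lambda^z,x\ra-\sum_{i\notin Z_\sigma}f_i(\sigma)
=\Big\la\lambda^z+\sum_i\omega_i,\,x\Big\ra-n+|Z_\sigma| .
\]
The first expression shows that $R(c\sigma)=-R(\sigma)$, so the second and (ii) give $|R(\sigma)|\le|Z_\sigma|$. By (i), $\lambda^z+\sum\omega_i$ differs from $\lambda$ by a sum of roots. Roots are even on $x$, and $\la\lambda,x\ra\equiv n\pmod 2$. Hence $R(\sigma)$ is an integer congruent to $|Z_\sigma|$ modulo $2$, and the signs exist. Choose them for one element of each pair $\{\sigma,c\sigma\}$, and use the opposite signs for the other.

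\emph{Step 2.} We construct abelian varieties $B_1,\dots,B_n$. Let $\widetilde G$ be the product of the simply connected $\bQ$-group with Lie algebra $\fs$ and of $n$ copies of the torus $\{u\in L^\times\mid u\bar u=1\}$. Its Lie algebra is $\tilde\fg=\fs\oplus\fa$, where $\fa=\{y\in L\mid\bar y=-y\}^n$. Let $\varepsilon_i:\fa\to L\subset\bC$ be the $i$-th coordinate. The forms $\sigma^{-1}\varepsilon_i$, with $\sigma$ running through representatives of $\Delta/\{1,c\}$, are a basis of the dual of $\fa_\bC$. So there is a unique $a\in\fa_\bC$ with
\[
(\sigma^{-1}\varepsilon_i)(a)=f_i(\sigma)\qquad\text{for all $i$ and all }\sigma\in\Delta .
\]
Since the $f_i$ are rational and odd under $c$, we have $\varepsilon_i(\sigma a)=f_i(\sigma)$ and $\bar a=-a$. Put $\widetilde H:=H^s+a$, where $H^s$ is the component of $H$ in $\fs_\bC$.

Let $P_i:=V(\omega_i)\otimes\varepsilon_i$, and let $W_i$ be a rational representation of $\widetilde G$ whose complexification is a sum of conjugates of $P_i$. By \eqref{f}, the eigenvalues of every $\sigma(\widetilde H)$ on $P_i$ lie in $\{\pm1\}$. Hence so do those of $\widetilde H$ on $W_{i,\bC}$. As $\widetilde H$ is purely imaginary, it defines on $W_i$ a Hodge structure of type $\{(1,0),(0,1)\}$.

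The element $J:=\exp(\pi i\widetilde H/2)$ of $\widetilde G(\bR)$ has central square. Moreover, $\Ad J$ is a Cartan involution, because it is one on $\fs_\bR$ and the torus factors are compact. Consequently $W_{i,\bR}$ has an invariant bilinear form $\psi$ for which $\psi(y,Jy')$ is symmetric and positive definite \cite[Lemme 2.8]{Del72}. This form is alternating, since $J^2=-1$ on $W_{i,\bR}$. Positivity is an open condition on invariant alternating forms, so $\psi$ can be taken rational. Thus $W_i\cong H^1(B_i,\bQ)$ for an abelian variety $B_i$.

\emph{Step 3.} We embed $M$ in $W_1\otimes\dots\otimes W_n$. The image of $\fz$ generates a subfield $E$ of the division algebra $\End_G(M)$. Its action on $V(\lambda)$ embeds $E$ in $L$, and carries $y\in\fz$ to $\lambda^z(y)$. The Hodge structure $M':=M\otimes_EL$ is a direct sum of copies of $M$. Make it a $\tilde\fg$-module by letting $\fs$ act on $M$, and letting $(y_1,\dots,y_n)\in\fa$ act as multiplication by $\sum y_i\in L$.

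Consider the summand of $M'_\bC$ on which $L$ acts through $\sigma^{-1}$. There the central component of $H$ acts as $\la\lambda^z,\sigma x_1\ra$, and $a$ acts as $\sum_if_i(\sigma)$. These numbers agree by \eqref{f}, so $\widetilde H$ acts on $M'_\bC$ as $H_{M'}$. The summand for $\sigma=1$ contains $V(\lambda^s)\otimes(\varepsilon_1+\dots+\varepsilon_n)$, which by (i) is also a constituent of $P_1\otimes\dots\otimes P_n$. Since $\Hom$ commutes with extension of scalars, there is a nonzero $\tilde\fg$-linear map $M'\to W_1\otimes\dots\otimes W_n$ over $\bQ$. It commutes with $\widetilde H$, so it is a morphism of Hodge structures up to a Tate twist. It is injective on one of the copies of $M$, and its target lies in $H^n(B_1\times\dots\times B_n,\bQ)$.
\end{proof}

\begin{remark}\label{count}
Given $\omega_1,\dots,\omega_n$ as in the theorem, let $n_v$ be the number of indices $i$ with $\omega_{i,v}\ne0$. The supports of the $\omega_i$ form an $n$-coloring of the function $(n_v)$. By (i), $V(\lambda_v)$ occurs in a tensor product of $n_v$ representations of $\fg_v$ with admissible highest weights. In particular $n_v\geq e_x(\lambda_v)$ for all $x\in\Sigma$.
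\end{remark}

\section{Dominated abelian varieties}

\begin{lemma}\label{factor}
Assume {\rm(a)}. Let $\lambda$ be a dominant weight of $G_\bC$, and let $v\in I$. There are nonzero admissible weights $\omega_{v,1},\dots,\omega_{v,k_v}$ of $\fg_v$, with $k_v\ge0$, such that $V(\lambda_v)\subset\bigotimes_jV(\omega_{v,j})$ and, for all $x\in\Sigma$,
\[
\sum_j\la\omega_{v,j},x\ra=
\begin{cases}
\max\big(\la\lambda_v,x\ra,\ \la\lambda_v,\tau_vx\ra\big)&\text{if $v$ has type $\DH$},\\
\la\lambda_v,x\ra&\text{otherwise.}
\end{cases}
\]
\end{lemma}

\begin{proof}
Suppose first that $v$ has type $\DH$, and write $\lambda_v=(a_1,\dots,a_m)$, with $a_1\ge\dots\ge a_{m-1}\ge|a_m|$. The $a_i$ are integers, because $V(\lambda)$ occurs in a tensor power of $V$. So $\lambda_v$ is a sum of weights $(1,\dots,1,0,\dots,0)$ and $(1,\dots,1,\pm1)$. These are highest weights of constituents of exterior powers of $V(\varpi_1)$, and the degrees add up to $k_v:=a_1+\dots+a_{m-1}+|a_m|$. Take $k_v$ copies of $\varpi_1$. The formula holds because $x_v$ is $0$ or $(1,\dots,1,\pm1)$.

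For the other types it suffices to treat a fundamental weight $\varpi_j$ in place of $\lambda_v$. If $\varpi_j$ is admissible, take $\varpi_j$ itself. In type $\mathsf A''$, take $j$ copies of $\varpi_1$ or $r-j$ copies of $\varpi_{r-1}$, whichever is fewer. In type $\mathsf C$, take $j$ copies of $\varpi_1$. In types $\mathsf B$ and $\DR$, the remaining fundamental representations are exterior powers of the standard one, and each occurs in a tensor product of two spin or half-spin representations; take those two.

By the table of values of $e_x$, and by (a) in type $\mathsf A''$, the number of weights taken equals $e_x(\varpi_j)$ whenever $x_v\neq0$. Let $\beta$ be their sum minus $\varpi_j$. Then $\la\beta+\beta^*,x\ra=0$. Both $\beta$ and $\beta^*$ are sums of positive roots, and $x$ is dominant, so $\la\beta,x\ra=0$.
\end{proof}

\begin{theorem}\label{sufficient}
If $A$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}, then every power of $A$ is dominated.
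\end{theorem}

\begin{proof}
Let $\lambda$ be a dominant weight of $G_\bC$, and put $n:=\ell(\lambda)$. Choose the weights $\omega_{v,j}$ as in Lemma \ref{factor}. For each $x\in\Sigma$ there is a product $\tau$ of some of the $\tau_v$ such that
\begin{equation}\label{bound}
\Big\la\lambda^z+\sum_{v,j}\omega_{v,j},\,x\Big\ra=\la\lambda,\tau x\ra\le n ;
\end{equation}
the inequality follows from (b) and \eqref{level}. Take the average of this inequality for $x$ and for $cx$. By \eqref{conj} the term $\lambda^z$ cancels, and we obtain
\[
\sum_{v\in\supp x}k_v=\sum_{v,j}e_x(\omega_{v,j})\le n .
\]
Thus $\|k\|\le n$. By (c) and Lemma \ref{good}, we can write $k=\one_{T_1}+\dots+\one_{T_n}$ with the $T_i$ stable. Distribute the $k_v$ weights $\omega_{v,j}$ among the $k_v$ sets $T_i$ containing $v$, one to each, and let $\omega_i$ be the sum of the weights given to $T_i$. The $\omega_i$ are admissible, since their supports are stable. They satisfy condition (i) of Theorem \ref{criterion} by Lemma \ref{factor}, and condition (ii) by \eqref{bound}. Hence $d(\lambda)=n$.
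\end{proof}

\section{Extraordinary Hodge structures}

We now show that each of the three conditions is necessary. In each case the Hodge structure with $d(M)>\ell(M)$ has to be found on $A$ itself, that is, inside $\ext V$. We shall use the following observation. If $U\subset V$ is a $\fb$-stable subspace of dimension $j$, then $\ext^jU$ is a highest weight line in $\ext^jV$, and its weight $\lambda$ is given by $\la\lambda,x\ra=\operatorname{tr}(x|U)$.

\begin{proposition}\label{propb}
If {\rm(b)} fails, there is a constituent $V(\lambda)$ of $H^g(A,\bC)$ such that $d(t\lambda)\ge\ell(t\lambda)+t$ for all $t\geq1$.
\end{proposition}

\begin{proof}
Choose $v$ of type $\DH$ and $x\in\Sigma$ such that $y:=\tau_vx\notin\Sigma$. Every admissible weight is fixed by $\tau_v$, so the weights of $V$, with their multiplicities, are permuted by $\tau_v$. Hence $y$ has the eigenvalues $\pm1$ on $V$, each with multiplicity $g$. Let $U$ be the eigenspace for $+1$. It is $\fb$-stable because $y$ is dominant. Let $\lambda$ be the weight of $\ext^gU$.

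For $x'\in\Sigma$ we have $\la\lambda,x'\ra\le g$. Equality would make $U$ the $(+1)$-eigenspace of $x'$. Since $x'$ and $y$ commute and $V$ is faithful, that would force $x'=y$. Therefore $\ell(\lambda)\le g-1$.

Now let $n:=d(t\lambda)$, and apply Theorem \ref{criterion} to $t\lambda$. Since $\sum\omega_i-t\lambda^s$ is a sum of positive roots, and $\tau_v$ fixes $\lambda^z$ and the $\omega_i$, we get
\[
tg=\la t\lambda,y\ra\le\Big\la t\lambda^z+\sum_i\omega_i,\,y\Big\ra=\Big\la t\lambda^z+\sum_i\omega_i,\,x\Big\ra\le n .\qedhere
\]
\end{proof}

\begin{proposition}\label{propa}
If {\rm(a)} fails, there is a constituent $V(\lambda)$ of $H^*(A,\bC)$ such that $d(t\lambda)\ge\ell(t\lambda)+t$ for all $t\geq1$.
\end{proposition}

\begin{proof}
Let $O\subset I$ be an orbit on which (a) fails. Thus $\fg_v=\mathfrak{sl}_r$ has type $\mathsf A''$ for $v\in O$. Put $j:=\lfloor r/2\rfloor$. For some $v_0\in O\cap C$, the node $q$ of $x_1$ at $v_0$ satisfies $\min(q,r-q)<j$.

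The nonzero admissible weights at $v\in O$ are not self-dual, so every block whose support meets $O$ is a double block $P\oplus P^*$. Let $Y$ be the sum of these modules $P$; then $Y\oplus Y^*\subset V$. In each $P=\bigotimes P_v$, replace every factor $P_v$ with $v\in O$ by its $\fb$-stable subspace of dimension $j$. The resulting subspaces add up to a $\fb$-stable subspace $U\subset Y$. Let $\eta$ be the weight of its top exterior power. For $v\notin O$ we have $\eta_v=0$. For $v\in O$, the component $\eta_v$ is a nonzero combination of $\varpi_j$ and $\varpi_{r-j}$ with nonnegative coefficients. Hence $\lambda:=\eta+\eta^*$ is the highest weight of a constituent of $\ext Y\otimes\ext Y^*\subset\ext V$, and
\[
\lambda=\sum_{v\in O}m_v(\varpi_j+\varpi_{r-j})_v,\qquad m_v\ge1 .
\]
Put $k_v:=2jm_v$ for $v\in O$, and $k_v:=0$ otherwise. Let $x=\sigma x_1$, and let $q_v$ be the node of $x_v$. Then
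\[
\la\lambda,x\ra=e_x(\lambda)=\sum_{v\in O\cap\sigma C}2m_v\min(q_v,r-q_v)<\sum_{v\in\sigma C}k_v ,
\]
the inequality being strict because of the term $v=\sigma v_0$. So $\ell(\lambda)\le\|k\|-1$.

Apply Remark \ref{count} to $t\lambda$ with $n=d(t\lambda)$. For $v\in O$, the module $V(t\lambda_v)$ occurs in a tensor product of $n_v$ factors, each the standard representation or its dual. The extreme eigenvalues of the $j$-th fundamental coweight differ by $1$ on each factor, and by $tk_v$ on $V(t\lambda_v)$. Hence $n_v\ge tk_v$, and $n\geq t\|k\|$.
\end{proof}

To treat (c), say that a dominant weight $\lambda$ of $G_\bC$, or the module $V(\lambda)$, has \emph{profile} $k:I\to\bZ_{\geq0}$ if $\lambda^z=0$ and
\[
\la\lambda_v,x\ra=k_v\qquad\text{for all $v\in I$ and all $x\in\Sigma$ with $x_v\ne0$}.
\]
Profiles add when weights are added. The adjoint representation $\fg_v$ has profile $2\cdot\one_{\{v\}}$. If $\lambda$ has profile $k$, then $e_x(\lambda_v)=k_v$ for $x_v\neq0$, by \eqref{conj}. Hence \eqref{level} and Remark \ref{count} show that
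\begin{equation}\label{profile}
\ell(\lambda)=\|k\|,\qquad\text{and $k$ has a $d(\lambda)$-coloring.}
\end{equation}

\begin{lemma}\label{supply}
Let $W$ be a block with support $T$, and let $S\subset T$. Then $\ext W$ has a constituent of profile $2\cdot\one_S+a\,\one_T$ for some integer $a$. We may take $a=0$, unless $W$ is a single block and $|T|\le3$.
\end{lemma}

\begin{proof}
If $W=P\oplus P^*$, then $P\otimes P^*\subset\ext^2W$ contains $\bigotimes_{v\in S}\fg_v$.

Let $W=P$ be a single block. Let $b_u\in P_u\otimes P_u$ be the invariant tensor, and let $\epsilon_u=\pm1$ be its sign under the exchange of factors. Then $\prod_{u\in T}\epsilon_u=-1$, and $\fg_u$ embeds in $P_u\otimes P_u$ with sign $-\epsilon_u$. For an irreducible module $\bigotimes_u U_u$, its multiplicity in $\ext^nP$ is the multiplicity of the sign character of the symmetric group $\fS_n$ in
\[
\bigotimes_{u\in T}\Hom_{\fg_u}(U_u,P_u^{\otimes n}).
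\]
We denote the irreducible representations of $\fS_n$ by partitions in square brackets.

\emph{Case 1: $|S|$ is even.} Then $\bigotimes_{v\in S}\fg_v$ occurs in $\ext^2P$.

\emph{Case 2: $|S|$ is odd and at least $3$.} For $v\in S$, the tensor product of the embedding $\fg_v\to P_v^{\otimes2}$ with $b_v$ generates a nonzero quotient of
\[
\Ind_{\fS_2\times\fS_2}^{\fS_4}(\operatorname{sgn}\boxtimes1)=[3,1]\oplus[2,1,1].
\]
So $\Hom(\fg_v,P_v^{\otimes4})$ contains a three-dimensional irreducible representation of $\fS_4$. A tensor product of three such representations contains every irreducible representation of $\fS_4$, and this remains true after tensoring with any nonzero representation. For $u\notin S$ the module $P_u^{\otimes4}$ has nonzero invariants. Hence $\bigotimes_{v\in S}\fg_v$ occurs in $\ext^4P$.

\emph{Case 3: $S=\{v\}$ and $\dim P_v>2$.} The part of $P_v\otimes P_v$ of sign $\epsilon_v$ has dimension greater than one, so it has a nontrivial constituent $V(\mu)$. This occurs in $\ext^2P$. The weight $\mu$ lies in the root lattice, so for $x_v\ne0$ the number $\la\mu,x\ra$ is even, positive and at most $2$. Thus $\mu$ has profile $2\cdot\one_S$.

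It remains to consider $S=\{v\}$ with $\fg_v=\mathfrak{sl}_2$ and $\dim P_v=2$. Here $P=P_v\otimes Q$ with $Q$ orthogonal.

\emph{Case 4: $|T|=1$.} Take the trivial representation, with $a=-2$.

\emph{Case 5: $T=\{v,u\}$.} As $Q=P_u$ is self-dual, $u$ does not have type $\mathsf A''$. So the nonzero $x_u$ take at most two values. If they take one value $y$, let $Q^+$ be its $(+1)$-eigenspace in $Q$, and choose a $\fb$-stable $U\supset Q^+$ with $\dim U/Q^+=1$. If they take two values $y$ and $y'$, their $(+1)$-eigenspaces are distinct and have the same dimension; let $Q_0$ be the intersection. In each of the two eigenspaces choose a $\fb$-stable subspace containing $Q_0$ with codimension one, and let $U$ be the sum of the two. These choices are possible by Lie's theorem.

In both situations every nonzero $x_u$ has exactly one eigenvalue $-1$ on $U$. Put $j:=\dim U$. Then $\ext^jU$ generates a constituent of $\ext^jQ$ of profile $(j-2)\one_{\{u\}}$. Since $\Sym^jP_v\otimes\ext^jQ\subset\ext^jP$, we may take $a=j-2$.

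\emph{Case 6: $T=\{v,u,u'\}$.} The map $p\mapsto p\otimes b_u$ from $P_u$ to $P_u^{\otimes3}$ generates a quotient of $\Ind_{\fS_2}^{\fS_3}\epsilon_u$. It is neither symmetric nor antisymmetric in the first two positions, so this quotient contains $[2,1]$. The same holds for $u'$, and $[2,1]\otimes[2,1]$ contains the sign character. Hence $\Sym^3P_v\otimes P_u\otimes P_{u'}$ occurs in $\ext^3P$, and we may take $a=1$.

\emph{Case 7: $|T|\ge4$.} We show that $\fg_v=\Sym^2P_v$ occurs in $\ext^8P$. The module $Q$ has at least three tensor factors, of which an even number are symplectic. Split off one orthogonal factor or, if there is none, two symplectic ones. This gives $Q=Q_1\otimes Q_2$ with both $Q_i$ orthogonal and of dimension at least $4$.

Each perfect matching of eight letters defines an invariant in $Q_i^{\otimes8}$, and these invariants are linearly independent because $\dim Q_i\geq4$. So the invariants in $Q^{\otimes8}$ contain the permutation representation of $\fS_8$ on ordered pairs of matchings. Take a pair whose union is an octagon. Its stabilizer $D$ is dihedral of order $8$, with five elements of cycle type $2^4$ and two of cycle type $4^2$. All of these are even.

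By Schur--Weyl duality, $\Hom(\Sym^2P_v,P_v^{\otimes8})=[5,3]$. The character of $[5,3]$ is the number of fixed $3$-element subsets minus the number of fixed $2$-element subsets. Its values on the cycle types $1^8$, $2^4$, $4^2$ are $28$, $-4$, $0$. Therefore
\[
\dim[5,3]^D=\tfrac18(28-5\cdot4)=1 .
\]
By Frobenius reciprocity, the sign character occurs in $[5,3]\otimes\Ind_D^{\fS_8}1$, as required.
\end{proof}

\begin{proposition}\label{propc}
If {\rm(c)} fails, then $A$ is not dominated, and $d(\lambda)-\ell(\lambda)$ is unbounded on the dominant weights of $G_\bC$.
\end{proposition}

\begin{proof}
Choose a minimal set $\sB$ of blocks such that the union $X$ of their supports $T_W$ is not good. By Lemma \ref{good} there is a subset $K\subset X$ with $|K|>\alpha(K)\|\one_K\|$. Let $\theta$ be the sum of the highest roots of the $\fg_v$ with $v\in K$. Applying \eqref{profile} to $t\theta$ gives
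\[
d(t\theta)-\ell(t\theta)\ge2t\big(|K|/\alpha(K)-\|\one_K\|\big),
\]
which proves the second assertion.

Suppose that $A$ is dominated. We shall show that $2\cdot\one_K$ is colorable, contradicting Lemma \ref{good}. Let $\sB_0$ be the set of single blocks $W\in\sB$ with $|T_W|\le3$. Partition $K$ into subsets $S_W\subset T_W$, for $W\in\sB$. Since $\ext V$ is the tensor product of the exterior algebras of the blocks, Lemma \ref{supply} yields a constituent of $H^*(A,\bC)$ of profile
\[
k=2\cdot\one_K+\sum_{W\in\sB_0}a_W\one_{T_W},\qquad a_W\in\bZ .
\]
By \eqref{profile}, $k$ is colorable. For $W\in\sB_0$, adding $\one_{T_W}$ raises $\|k\|$ by one, by \eqref{transversal}, and so preserves colorability. Thus there are colorable functions of the displayed form with all $a_W\geq0$. Let $k$ be one for which $\sum a_W$ is least. It suffices to show that every $a_W$ is zero.

Suppose that $a_W>0$, and put $T:=T_W$. Take a $\|k\|$-coloring of $k$. Among its stable sets choose as few as possible which together cover $T$, say $T_1,\dots,T_s$. Then $1\le s\le3$. The function
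\[
k':=\one_{T_1}+\dots+\one_{T_s}-\one_T
\]
is nonnegative, and $\|k'\|\le s-1$ by \eqref{transversal}. We claim that $k'$ is colorable.

If $s\le2$, then $\|k'\|\le1$. Every vertex and every edge of $\sX$ lies in some $\sigma C$, so $k'$ is the indicator function of a stable set, which is empty if $\|k'\|=0$. If $s=3$, the minimality of $s$ forces each $T_i$ to contain exactly one of the three vertices of $T$. Then $k'$ is supported on $X\smallsetminus T$. This set lies in the union of the supports of the other blocks of $\sB$, which is good by the minimality of $\sB$. Lemma \ref{good} now proves the claim.

So $k'$ has an $(s-1)$-coloring. Together with the $\|k\|-s$ stable sets that we did not use, it gives a $(\|k\|-1)$-coloring of $k-\one_T$. Since $\|k-\one_T\|=\|k\|-1$, this contradicts the choice of $k$.
\end{proof}

\begin{theorem}\label{main}
For an abelian variety $A$, the following are equivalent.
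\begin{enumerate}
\item $A$ is dominated by abelian varieties.
\item Every power of $A$ is dominated by abelian varieties.
\item The difference $d(M)-\ell(M)$ is bounded as $M$ runs through the irreducible Hodge structures in the cohomology of the powers of $A$.
\item $A$ satisfies {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{enumerate}
When they hold, the usual Hodge conjecture for abelian varieties implies the general Hodge conjecture for all powers of $A$.
\end{theorem}

\begin{proof}
Theorem \ref{sufficient} shows that (4) implies (2), which clearly implies (1) and (3). If (4) fails, then (1) and (3) both fail by Propositions \ref{propb}, \ref{propa} and \ref{propc}. The last sentence follows from (2) and \cite[Proposition 2.1]{A97}.
\end{proof}

\section{Small dimensions and PEL-families}

Call an orbit in $I$ \emph{mixed} if it is not contained in $C$.

\begin{lemma}\label{mixed}
If at most one element of $C$ lies in a mixed orbit, then {\rm(c)} holds.
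\end{lemma}

\begin{proof}
The union $I_0$ of the other orbits lies in every $\sigma C$, and $I\smallsetminus I_0$ is stable. Such a graph is perfect. Each clique consists of a subset of $I_0$ and at most one further vertex, so it lies in some $\sigma C$.
\end{proof}

Thus an abelian variety with $\fs_\bR=\mathfrak{su}(p,q)$, $p\ge q\geq1$, is dominated if and only if $q=1$ or $p-q\le1$. The positive results of \cite{A97,A12,Asu} for these signatures therefore have no analogue for any other.

\begin{corollary}\label{dimension}
Every abelian variety of dimension at most $5$ is dominated, together with all its powers. For every $g\ge6$ there is a simple abelian variety of dimension $g$ which is not dominated.
\end{corollary}

\begin{proof}
For the second statement, take a general member of a PEL-family with multiplication by an imaginary quadratic field and signature $(g-2,2)$ \cite{Shi}. It is simple, and $\fs_\bR=\mathfrak{su}(g-2,2)$ violates (a).

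For the first, we show that the failure of any of the three conditions forces $\dim V\ge12$. Let $V_v$ be the sum of the constituents of $V$ on which $\fg_v$ acts nontrivially. Its dimension depends only on the orbit of $v$. The $V_v$ with $v\in C$ are linearly independent, because supports of blocks are stable.

If (a) fails on an orbit $O$ with $\fg_v=\mathfrak{sl}_r$, then $\dim V_v\geq2r\geq8$ for $v\in O$. Either $|O\cap C|\ge2$, or the only noncompact factor is $\mathfrak{su}(p,q)$ with $q\geq2$ and $p\ge q+2$, so that $r\geq6$. In both cases $\dim V\geq12$.

If $v$ has type $\DH$, then $P_v$ is orthogonal of dimension at least $8$. A block whose support contains $v$ therefore has dimension at least $16$. This deals with (b).

Now let $O$ be a mixed orbit, and put $s:=|O\cap C|\geq1$. Suppose that the support of some block meets $O$ and has at least two elements. This block has dimension at least $8$: in the single case its factors have even dimension, and a product of two factors of dimension $2$ is not symplectic. Then $V_O:=\bigoplus_{v\in O\cap C}V_v$ has dimension at least $8s$. If there is no such block, every block whose support meets $O$ is supported at one vertex. By \eqref{transversal} it is a double block, so $V_O:=\bigoplus_{v\in O}V_v$ has dimension at least $4(s+1)$. In either case $\dim V_O\geq4s+4$, and the $V_O$ for different mixed orbits are independent. If (c) fails, the numbers $s$ add up to at least $2$ by Lemma \ref{mixed}, so $\dim V\ge12$.
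\end{proof}

\begin{example}
Let $F$ be a totally real cyclic field of degree $r\geq3$, and let $\gamma$ generate its Galois group. Take a hermitian form of rank $2$ over a CM quadratic extension of $F$ which has signature $(1,1)$ at two real places $v$ and $\gamma v$, and is definite at the others. A general member $A$ of the associated PEL-family has dimension $2r$, and $\fs$ is the restriction of scalars of the special unitary algebra. Conditions (a) and (b) hold. The graph $\sX$ is a cycle of length $r$, and the sets $\sigma C$ are its edges. Hence $A$ is dominated if and only if $r$ is even. For $r=3$ there is a clique lying in no $\sigma C$; for odd $r\geq5$ the graph is not perfect.
\end{example}

We return finally to the abelian varieties of \cite{A02}. Let $A$ be simple of type III and a general member of a PEL-family. Let $F$ be the center of its endomorphism algebra. Let $m$ be the rank, and $\delta\in F^\times/F^{\times2}$ the discriminant, of the skewhermitian form given by a polarization. Call a \emph{system of roots} of $\delta$ a family of complex numbers $(\rho_v)$, indexed by the embeddings $v:F\to\bR$, with $\rho_v^2=v(\delta)$; here we fix a representative of $\delta$. There are $2^{[F:\bQ]}$ such systems, and $\Gamma$ acts on them by $(\sigma\rho)_{\sigma v}=\sigma(\rho_v)$.

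\begin{corollary}\label{typeIII}
Let $m\ge5$. Then $A$ is dominated if and only if $\Gamma$ acts transitively on the systems of roots of $\delta$. In particular, $A$ is not dominated if $N_{F/\bQ}(\delta)$ is a square in $\bQ$.
\end{corollary}

\begin{proof}
The group $G$ is the restriction of scalars of the connected isometry group of the form, and all its real factors are $SO^*(2m)$ \cite[\S\S3.2 and 4]{A02}. So $\fz=0$, the set $I=C$ is the set of embeddings of $F$, and every $v$ has type $\DH$. Conditions (a) and (c) hold. The two half-spin nodes of $\fg_v$ correspond, compatibly with $\Gamma$, to the two square roots of $v(\delta)$ \cite[pp.~56--57]{Tits}. Thus $\Sigma$ is an orbit of systems of roots, and $\tau_v$ changes the sign of $\rho_v$. Condition (b) says that this orbit contains all the systems. If the norm of $\delta$ is a square, then $\prod_v\rho_v$ is rational, hence constant on each orbit, and there are at least two orbits.
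\end{proof}

\begin{remark}\label{correction}
When $\delta$ is a square in $F$, the corollary is \cite[Theorem 5.5]{A02}. When $F=\bQ$, it agrees with \cite[Theorem 4.1]{A02}, which asserts domination whenever $\delta$ is not a square. For larger $F$ that assertion needs the transitivity hypothesis. For example, let $F$ be real quadratic, let $m\geq5$ be odd, and let the form be diagonal with all entries equal to a quaternion of square $-1$. Then $\delta=-1$ is not a square in $F$, but its norm is $1$. Concretely, the $m$-th exterior power of the standard representation has two halves at each of the two places. The four products of these halves form two Galois orbits, and only one orbit carries a form of type $(2m,0)$. The argument in \cite{A02} considers one place at a time. (Type III has been withdrawn from the earlier \cite[Theorem 5.1]{A97}; see \cite{Err}.)

Similarly, let $m=4$ and let $\delta$ be a square. The half-spin nodes then form two $\Gamma$-orbits. If the nodes of $x_1$ all lie in one orbit, the type is $\DR$ and $A$ is dominated, as in \cite[Theorem 5.3]{A02}. Otherwise the type is $\DH$, and (b) fails, because $\tau_v$ changes the number of nodes in each orbit. Neither point arises for $F=\bQ$, so the case of the general Hodge conjecture proved in \cite[Corollary 4.3]{A02} is not affected.
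\end{remark}

\begin{example}
A product of dominated abelian varieties need not be dominated. Let $A$ be as in Corollary \ref{typeIII}, with $F=\bQ$ and $m$ odd. Then $\delta<0$, so $A$ is dominated. So is an elliptic curve $B$ with complex multiplication by $\bQ(\sqrt\delta)$. We have $G(A\times B)=G(A)\times G(B)$, and the $\star$-action factors through $\Gal(\bQ(\sqrt\delta)/\bQ)$. Hence the set $\Sigma$ for $A\times B$ is $\{x_1,cx_1\}$, and its two elements have opposite nonzero central components. The element $\tau_vx_1\neq x_1$ has the same central component as $x_1$, so it is not in $\Sigma$. Thus $A\times B$ is not dominated.
\end{example}

\end{document}
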